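# Dynamic primal–dual algorithms from one convex potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Henzinger and Italiano showed how to maintain an $(f+1+\varepsilon f)$-maximal fractional $b$-matching in a rank-$f$ hypergraph in $O(f\log(m+n)/\varepsilon^2)$ amortized time. They derived dynamic algorithms for set cover and $b$-matching from it. We give short, self-contained proofs of all three results, with slightly better bounds. The amortized analysis comes down to one partial derivative, and the rounding for $b$-matching is a one-line loop. A final section uses the same potential to improve $f+1+\varepsilon f$ to $1+\varepsilon$ within the original time bound.

## 1. Introduction

### The problem

A hypergraph has $n$ fixed vertices with capacities $c_v>0$. It starts with no edges and undergoes *updates*, which are edge insertions and deletions. Each edge has between $1$ and $f$ vertices, and at most $m\ge2$ edges are present at any time. A reinserted edge counts as a new edge.

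Fix $\mu>0$. A *fractional $b$-matching* assigns weights $x_e\in[0,\mu]$ so that every *load* $W_v=\sum_{e\ni v}x_e$ is at most $c_v$. Given $\lambda\geq1$, call $v$ *tight* if $W_v\ge c_v/\lambda$. The solution is *$\lambda$-maximal* if every edge with $x_e<\mu$ contains a tight vertex. Smaller $\lambda$ is a stronger guarantee.

Throughout, $0<\varepsilon\le1$. Operations on real numbers, including logarithms, powers and rounding, take unit time.

### Previous results

Bhattacharya, Henzinger and Italiano [1] assume that $\mu$ and the capacities lie in a range polynomial in $n$. They show that one can maintain:

* an $(f+1+\varepsilon f)$-maximal fractional $b$-matching, deterministically, in $O(f\log(m+n)/\varepsilon^2)$ amortized time (Theorem 2.3, their main theorem);
* an $(f^2+f+\varepsilon f^2)$-approximate minimum-cost set cover in the same time (Theorem 3.2);
* with high probability, an $O(1)$-approximate integral $b$-matching in a graph, in $O(\log^3 n)$ amortized time (Theorem 4.8).

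Their proof of the main theorem extends their analysis for vertex cover [2] and is the simplest I know. Its potential is defined piecewise and distinguishes active from passive vertices. Bounding the change in one step takes fourteen claims and a further case analysis. Their rounding separates big from small vertices and maintains three candidate solutions, using two sampling schemes.

Later work improved the applications.

* For set cover, [3, 4] obtain ratio $O(f^3)$ in time $O(f^2)$. For vertex cover, [5] obtains ratio $2+\varepsilon$ in time $O(1/\varepsilon^2)$.
* Ratio $(1+\varepsilon)f$ for set cover was first obtained in [6], with randomization and unit costs. It was obtained deterministically in [7], in time $O(f\log(Cm)/\varepsilon^2)$, where $C$ is the ratio of the largest cost to the smallest. Faster and worst-case versions are in [8, 9, 10], and worst-case recourse is studied in [11, 12].
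* For $b$-matching, [13] obtains ratio $2+\varepsilon$ in expected amortized time $O(1/\varepsilon^4)$.

The algorithms of [7–10] retain the weight of deleted elements and rebuild parts of a level hierarchy. They need this extra machinery and do not maintain a $\lambda$-maximal solution on the current edges.

### What is new

The main contribution is the proofs of the following three statements. Each implies the corresponding theorem of [1].

**Theorem 1.** A $(1+\varepsilon)f$-maximal fractional $b$-matching can be maintained deterministically in $O(f\log m/\varepsilon^2)$ amortized time. No bound on $\mu$ or on the capacities is needed.

**Corollary 2.** In the same time one can maintain a $((1+\varepsilon)f^2+1)$-approximate maximum fractional $b$-matching, and a $(1+\varepsilon)f^2$-approximate minimum-cost set cover.

**Theorem 3.** In a graph with positive integer capacities, one can maintain an integral $b$-matching that is always a $28$-approximation. The first $T$ updates take expected time $O(T\log n)$. With high probability they take time $O(T\log n+\log^2 n)$, simultaneously for all $T$. These bounds hold against an adaptive adversary.

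The same method gives a stronger result, which the proofs above do not use.

**Theorem 4.** Suppose that $\mu$ and all capacities lie in $[n^{-O(1)},n^{O(1)}]$. Then a $(1+\varepsilon)$-maximal fractional $b$-matching can be maintained deterministically in $O(f\log(m+n)/\varepsilon^2)$ amortized time.

Theorem 4 recovers the set cover ratio $(1+\varepsilon)f$ of [7] for such costs, without rebuilding. To my knowledge it is new for general $f$. Section 1.1 of [7] remarks that it is not clear how to keep every chosen set tight within a constant factor efficiently.

### Sources of the ideas

The algorithm for Theorem 1 is that of [1], with different thresholds and a vertex-dependent base level as in [9].

The potential is the dual objective of the Eisenberg–Gale program [14] for proportionally fair allocation [15]. Its gradient is supply minus demand, a fact that Cheung, Cole and Devanur [16] used to analyse price adjustment in markets. The observation here is that every step of the algorithm decreases this function. The algorithm charges an edge the *maximum* price of its vertices, while the potential charges the *sum*. These differ by a factor of at most $f$, which fits between the algorithm's two thresholds.

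Rounding dynamic fractional matchings by sampling appears in [1, 17, 18]. The counters in Section 5 borrow from distributed threshold monitoring [19]. The only outside result used in the proofs is a Chernoff bound.

## 2. The price lemma

Let $\delta>0$, $\beta=1+\delta$ and $R>1$. Each vertex has a fixed *supply* $s_v>0$ and a *price* $p_v$. The price starts at $p_v^0>0$, and we assume that it stays in $[p_v^0,Rp_v^0]$. Define the price of an edge and the *demand* at a vertex by
$$P_e=\sum_{v\in e}p_v,\qquad D_v=\sum_{e\ni v}\frac1{P_e}.$$
A *move* at $v$ is one of the following:

* a *raise* $p_v\leftarrow\beta p_v$, allowed only if $D_v\ge\beta^2s_v$;
* a *cut* $p_v\leftarrow p_v/\beta$, allowed only if $D_v\le s_v/\beta^2$.

In a sum over moves, $v$ is the vertex that moves, and all quantities are taken just before the move.

**Price Lemma.** Start with no edges, and interleave $T$ updates with any finite number of moves. Then
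$$\sum_{\text{moves}}p_v\max(D_v,s_v)\le(\beta/\delta)^2\,T\ln R .$$

*Proof.* Put $P_e^0=\sum_{v\in e}p_v^0$ and
$$\Phi=\sum_v s_v\,(p_v-p_v^0)+\sum_{e\text{ present}}\ln\frac{RP_e^0}{P_e}.$$
Vertex terms are nonnegative, and edge terms lie in $[0,\ln R]$. So $\Phi$ starts at $0$, is never negative, and grows by at most $\ln R$ per update. It suffices to show that each move decreases $\Phi$ by at least $(\delta/\beta)^2p_v\max(D_v,s_v)$. We have
$$\frac{\partial\Phi}{\partial p_v}=s_v-D_v .$$
Perform the move continuously, starting from price $p$ and demand $D$. Every $P_e$ changes by a factor of at most $\beta$, so the demand stays in $[D/\beta,\beta D]$.

In a raise, the price goes up by $\delta p$. Throughout, demand exceeds supply by at least $D/\beta-D/\beta^2=\delta D/\beta^2$. So $\Phi$ drops by at least $(\delta/\beta)^2pD$.

In a cut, the price goes down by $\delta p/\beta$. Throughout, supply exceeds demand by at least $s_v-s_v/\beta=\delta s_v/\beta$. So $\Phi$ drops by at least $(\delta/\beta)^2ps_v$. ∎

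## 3. Proof of Theorem 1

Let $\delta=\varepsilon/8$, $\beta=1+\delta$ and $\lambda=f\beta^4$. Then $\lambda\le fe^{\varepsilon/2}\le(1+\varepsilon)f$.

**Algorithm.** Prices lie on the grid $\{\beta^i/\mu:i=0,1,2,\dots\}$. The initial price $p_v^0$ is the least grid value that is at least $1/c_v$. The weights are always
$$x_e=\frac1{\max_{v\in e}p_v}\le\mu .$$
After each update, apply these rules in any order until neither applies.

> **Raise.** If $W_v>c_v$, multiply $p_v$ by $\beta$.
>
> **Cut.** If $W_v<c_v/\lambda$ and $p_v>p_v^0$, divide $p_v$ by $\beta$.

**Correctness.** Suppose that no rule applies. Then $W_v\le c_v$ for all $v$. Let $x_e<\mu$, and let $v$ be a vertex of highest price in $e$, so that $p_v=1/x_e>1/\mu$.

If $p_v>p_v^0$, then $v$ is tight because Cut does not apply. If $p_v=p_v^0$, then $p_v/\beta<1/c_v$ by the choice of $p_v^0$. Hence $W_v\ge x_e>c_v/\beta$, and again $v$ is tight.

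**Applying the lemma.** A raise at $v$ requires $c_v<W_v\le m/p_v$, and so $p_v<m/c_v\le mp_v^0$. We may therefore take $R=2m$.

Since $1/x_e\le P_e\le f/x_e$, we have $W_v/f\le D_v\le W_v$. Set $s_v=c_v/(f\beta^2)=\beta^2c_v/\lambda$. At a raise, $D_v>c_v/f=\beta^2s_v$. At a cut, $D_v<c_v/\lambda=s_v/\beta^2$. Thus all our moves are allowed, and over $T$ updates the lemma gives
$$\sum_{\text{moves}}\frac{p_vc_v}{\lambda}\le K,\qquad\text{where }K=\frac{T\ln(2m)}{\delta^2}.\tag{1}$$
Since $p_vc_v\ge1$, there are at most $\lambda K$ moves. In particular, the algorithm terminates.

**Counting the work.** A move at $v$ *scans* the edges $e\ni v$ that have $x_e=1/p_v$ before the move, and recomputes their weights. No other weight changes, because every other edge at $v$ has a vertex of price at least $\beta p_v$.

A cut scans at most $p_vW_v<p_vc_v/\lambda$ edges. By (1), cuts make at most $K$ scans in total.

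A scan in a raise divides the edge's weight by $\beta$, and a scan in a cut multiplies it by at most $\beta$. Over the lifetime of an edge, its weight varies by a factor of at most $R=2m$. So raises make at most $K+T\log_\beta(2m)\le2K$ scans in total.

**Implementation.** Each vertex stores its load and the grid index of its price. For each of its $O(\log m/\delta)$ possible prices $q$, it keeps a doubly linked list of its edges of weight $1/q$. This array of lists is allocated when the vertex first appears in an edge. Each edge points to its list entries. A worklist holds the vertices to which a rule applies, and is updated whenever a load or price changes.

An update or a scan then takes $O(f)$ time, and a move takes $O(1)$ time apart from its scans. Allocation takes $O(f\log m/\delta)$ time per insertion. The total is $O(fK)=O(Tf\log m/\varepsilon^2)$. ∎

## 4. Set cover and integral $b$-matching

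### Proof of Corollary 2

Let $x$ be $\lambda$-maximal, let $X=\sum_ex_e$, and let $S$ be the set of tight vertices. We update $S$ whenever a load changes. We have
$$\sum_{v\in S}c_v\le\lambda\sum_vW_v\le\lambda fX.\tag{2}$$

Let $y$ be any fractional $b$-matching. Its total weight on edges meeting $S$ is at most $\sum_{v\in S}c_v$. On every other edge, $y_e\le\mu=x_e$. Hence
$$\sum_ey_e\le(\lambda f+1)X.\tag{3}$$

In dynamic set cover, the sets and their costs are fixed, and elements are inserted and deleted. Each element lies in at most $f$ sets. Make each set a vertex whose capacity is its cost. Make each element an edge, consisting of the sets that contain it. Take $\mu=1+\max_vc_v$.

Then $x_e<\mu$ for all $e$, so $S$ is a cover. Every cover $S'$ satisfies $X\le\sum_{v\in S'}W_v\le\sum_{v\in S'}c_v$. By (2), $S$ is a $\lambda f$-approximation. Theorem 1 supplies $\lambda=(1+\varepsilon)f$. ∎

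### Proof of Theorem 3

An integral $b$-matching is a set $M$ of edges containing at most $c_v$ edges at each vertex $v$. Run the algorithm of Section 3 with $f=2$, $\mu=1$, $m=n^2$ and $\varepsilon=1/2$. Its solution is $3$-maximal, so by (3) every integral $b$-matching has at most $7X$ edges.

Start with $M=\emptyset$. Remove an edge from $M$ only when it is deleted from the graph. After each update, repair $x$ and then run the following loop.

> While $|M|<X/4$: draw an edge, choosing $e$ with probability $x_e/X$. Add it to $M$ if it is not already in $M$ and both its endpoints have spare capacity.

On exit, $M$ is a $28$-approximation.

**Number of draws.** A draw fails only if the edge is in $M$ or meets a vertex with no spare capacity. Edges in $M$ have total weight at most $|M|$. Vertices with no spare capacity have total capacity at most $2|M|$, so the edges meeting them have total weight at most $2|M|$. Since $3|M|<3X/4$, each draw succeeds with probability at least $1/4$, whatever happened before.

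Each inserted edge joins $M$ at most once, so there are at most $T$ successes during the first $T$ updates. The number $N$ of draws therefore satisfies $\mathbb E[N]\le4T$. For every integer $k\ge8T$,
$$\Pr[N\ge k]\le\Pr[\mathrm{Bin}(k,1/4)\le k/8]\le e^{-k/32}.$$
The last step is the Chernoff bound $\Pr[Z\le\mathbb E[Z]/2]\le e^{-\mathbb E[Z]/8}$ for binomial $Z$. For a constant $a>0$, take $k=8T+\lceil32a\ln n\rceil$. The failure probabilities, summed over all $T\ge1$, total at most $4n^{-a}$.

**Cost of a draw.** Here $p_v^0=1$ for all $v$, so there are $O(\log n)$ possible weights. Keep the value $X$, and keep the edges of each weight in a resizable array. This costs $O(1)$ amortized time per update or weight change. To draw an edge, choose an array with probability proportional to its total weight, and then choose a uniform entry. This takes $O(\log n)$ time.

The total time is $O((T+N)\log n)$, as required. ∎

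This completes the proofs of the three results of [1]. In addition, $M$ changes at most $T$ times in $T$ updates, compared with the $O(T\log^2n)$ changes stated in [1].

## 5. Removing the factor $f$: proof of Theorem 4

The factor $f$ in Theorem 1 came only from replacing a sum by a maximum. We now keep $x_e$ close to $1/P_e$ itself, updating it lazily. We may assume $f\le n$. Set
$$\delta=\varepsilon/48,\qquad\beta=1+\delta,\qquad\kappa=\frac1{1-3\delta},\qquad\lambda=\kappa^2\beta^4 .$$
Since $\ln\kappa\le4\delta$, we have $\lambda^2\le e^{24\delta}\le1+\varepsilon$.

**Reduction to $\mu=\infty$.** It suffices to maintain a $\lambda$-maximal solution when weights have no upper bound, so that every edge must contain a tight vertex.

To see this, divide all capacities by $\lambda$. Give each edge a private vertex of capacity $\mu$, taken from a pool of $m$ extra vertices. The rank grows to at most $f+1\le 2f$. Maintain a $\lambda$-maximal solution $y$ for this instance, and output $x_e=\min(\mu,\lambda y_e)$.

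The output respects the original capacities, and $x_e\ge y_e$. If $x_e<\mu$, then the private vertex of $e$ is not tight, so some original vertex of $e$ has load at least $c_v/\lambda^2$. Thus $x$ is $\lambda^2$-maximal. From now on, $\mu=\infty$.

**Algorithm.** Use initial prices $p_v^0=1/(fc_v)$ and the rules Raise and Cut, with the new $\beta$ and $\lambda$. Let $d_v$ be the total distance that $p_v$ has travelled, counting both directions. To *refresh* an edge $e$, set
$$x_e\leftarrow1/P_e,\qquad g_e\leftarrow2^{\lfloor\log_2(\delta P_e/f)\rfloor},\qquad k_e\leftarrow0 .$$
An edge is refreshed on insertion, and $x_e$ and $g_e$ change only at refreshes.

When a move takes $d_v$ from $d$ to $d'$, every edge $e\ni v$ adds to $k_e$ the number of multiples of $g_e$ in $(d,d']$. After that, every edge with $k_e\ge2f$ is refreshed.

**Accuracy.** Let $\Delta_e$ be the total increase of $\sum_{v\in e}d_v$ since the last refresh of $e$. An interval of length $\ell$ contains $\ell/g_e$ multiples of $g_e$, up to an error of at most one. Together with the definition of $g_e$, this gives
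$$|\Delta_e-k_eg_e|\le fg_e,\qquad\delta/2<fg_ex_e\le\delta.\tag{4}$$
Between moves we have $k_e<2f$, so $|x_eP_e-1|\le x_e\Delta_e\le3\delta$. Hence
$$1/\kappa\le x_eP_e\le\kappa,\qquad W_v/\kappa\le D_v\le\kappa W_v.\tag{5}$$

**Correctness.** When no rule applies, all capacities are respected. Suppose that an edge $e$ then has no tight vertex. All its vertices must be at their initial prices, so $P_e\le1/c_u$, where $u$ is a vertex of least capacity in $e$. By (5), $W_u\ge x_e\ge c_u/\kappa$. So $u$ is tight, a contradiction.

**Applying the lemma.** Set $s_v=c_v/(\kappa\beta^2)$. By (5), a raise has $D_v>c_v/\kappa=\beta^2s_v$, and a cut has $D_v<\kappa c_v/\lambda=s_v/\beta^2$. A raise also requires $c_v<W_v\le\kappa m/p_v$. Since $\beta\kappa\le2$, we may take $R=2mf$. The lemma and (5) give
$$\sum_{\text{moves}}p_v\max(W_v,c_v)=O(K'),\qquad\text{where }K'=\frac{T\ln(2mf)}{\delta^2}.$$

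**Counting the work.** Since $p_vc_v\ge1/f$, there are $O(fK')$ moves.

A move at $v$ increases the nonnegative quantity $\sum_ex_e\Delta_e$ by at most $\delta p_vW_v$, and updates do not increase it. By (4), a refresh caused by $k_e\ge2f$ has $\Delta_e\ge fg_e$, so it decreases this quantity by more than $\delta/2$. The number of refreshes is therefore at most
$$T+2\sum_{\text{moves}}p_vW_v=O(K').$$
After each refresh, $k_e$ increases at most $2f$ times before $e$ is next refreshed or deleted. So there are $O(fK')$ counter increases.

**Implementation.** Keep the loads and the worklist as in Section 3. Each vertex now groups its edges into lists by the value of $g_e$. An update or a refresh takes $O(f)$ time.

All values of $P_e$ lie in a range polynomial in $m+n$, so each vertex has $O(\log(m+n))$ lists. A bit mask of $O(1)$ machine words records which of them are nonempty. The standard lowest-set-bit operation finds the next nonempty list in constant time.

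In a move, visit the nonempty lists of $v$ in increasing order of $g$. Stop at the first $g$ with no multiple in $(d,d']$, since no larger power of two has a multiple there either. The move thus costs $O(1)$, plus $O(1)$ per counter increase, plus its refreshes.

The total time is $O(fK')=O(Tf\log(m+n)/\varepsilon^2)$. ∎

By (2) and (3), Theorem 4 gives ratio $(1+\varepsilon)f$ for set cover and $(1+\varepsilon)f+1$ for fractional hypergraph $b$-matching.
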